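\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\projc}{\mathcal{P}_\bot}
\newcommand{\oseen}{\varGamma^\lambda_{\mathrm{O}}}
\newcommand{\rest}{\mathscr{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Time-periodic Navier-Stokes flow with a non-zero drift term:
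A short proof of the asymptotic expansion at spatial infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Galdi and Kyed identifies the steady-state Oseen fundamental solution
as the asymptotic profile of weak time-periodic solutions to the three-dimensional
Navier-Stokes equations with a non-zero drift term. A short proof of this theorem is
given, based on a pointwise bound for the heat kernel and on Young's inequality in
its strong and weak forms. The proof also covers the endpoint of the integrability
condition in the theorem.
\end{abstract}

\section{Introduction}

This paper concerns the behavior as $\abs{x}\to\infty$ of solutions to the
Navier-Stokes system
\begin{align}\label{NS}
\left\{\begin{aligned}
&\partial_t u-\Delta u-\lambda\partial_1u+\nabla\mathfrak p+u\cdot\nabla u=f
 &&\text{in }\R\times\R^3,\\
&\Div u=0&&\text{in }\R\times\R^3,\\
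&\lim_{\abs{x}\to\infty}u(t,x)=0,
\end{aligned}\right.
\end{align}
where the velocity $u$, the pressure $\mathfrak p$ and the force $f$ have a common
period $\per>0$ in time. The system describes a viscous incompressible fluid in a
frame that travels with velocity $\lambda\e_1$. Throughout, $\lambda\neq0$.

For steady states, the work of \textsc{Finn} \cite{Finn}, \textsc{Babenko}
\cite{Babenko} and \textsc{Galdi} \cite{Galdi92} shows that the far field of every
weak solution is governed by the Oseen fundamental solution $\oseen$.
\textsc{Galdi} and \textsc{Kyed} \cite[Theorem 2.2]{GK} extended this to
time-periodic flows. For smooth data of bounded spatial support and arbitrary size,
they proved
\begin{align}\label{expansion}
u(t,x)=\oseen(x)\cdot\bigg(\frac1\per\int_0^\per\!\!\int_{\R^3}f\dd x\dd t\bigg)
+O\big(\abs{x}^{-\frac32+\eps}\big)\quad\text{for all }\eps>0
\end{align}
for each weak solution whose oscillatory part lies in $L^r$ for some $r>5$. Our aim
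is to give a simpler proof of this result. It will apply to $r=5$ as well.

The proof in \cite{GK} has four main parts. A fundamental solution for the
oscillatory part is estimated mode by mode and through multiplier theorems on
$\R/\per\Z\times\R^3$. Maximal regularity and the $L^q$ theory of the nonlinear
steady-state problem then show that $u$ is a smooth strong solution. An energy
identity, which involves the pressure, yields a decay rate for the Dirichlet integral
outside large balls. Finally, the decay rates of the steady and the oscillatory part
are improved in turn. The estimates of the fundamental solution were developed
further by \textsc{Eiter} and \textsc{Kyed} \cite{EK}. \textsc{Eiter} \cite{Eiter21}
obtained a sharper, anisotropic bound for the remainder, by an argument that takes
\eqref{expansion} as its input. For exterior domains see \cite{EG,Eiter23,ES}, where
the integrability condition is again subcritical.

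We shall use none of these four parts. Duhamel's formula turns \eqref{NS} into one
integral equation for the whole velocity field, and all the properties of its kernel
that we need follow from one bound for the heat kernel. An absorption lemma, applied
twice, shows that $u\in L^q$ for all $q\in(2,\infty]$. H\"older's inequality then
bounds the nonlinear term for $\abs{x}\geq2R$ by $C\mu(R)^{3/2-\eps}$, where
$\mu(R)=R^{-1}+\sup_{\abs{x}\geq R}\abs{u}$. Because the exponent exceeds $1$, this
inequality forces $\mu(R)\leq C/R$, and the same inequality then gives
\eqref{expansion}. The pressure never appears, and nothing is needed about
derivatives of $u$ beyond the hypothesis $\nabla u\in L^2$.

Several of the ideas have earlier sources. The kernel \eqref{defE} and the bound
\eqref{boundE} go back to \textsc{Oseen} \cite{Oseen}, and the passage from weak
solutions to Duhamel's formula follows \textsc{Fabes}, \textsc{Jones} and
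\textsc{Rivi\`ere} \cite{FJR}. Integration from $t=-\infty$ was used for periodic
flows by \textsc{Kozono} and \textsc{Nakao} \cite{KN}, and for the asymptotics of
small periodic flows with $\lambda=0$ by \textsc{Kang}, \textsc{Miura} and
\textsc{Tsai} \cite{KMT}. Lemma \ref{AbsLem} is a version of the device of
\textsc{Brezis} and \textsc{Kato} \cite{BK}, also known as regularity lifting
\cite{CL}. Its first application follows \textsc{Galdi}'s idea of treating the
gradient of the steady flow as a coefficient that is small in $L^2$ near infinity
\cite[Section X.6]{GaldiBook}. The closest relative of the last step is the recent
work of \textsc{Dong}, \textsc{Li} and \textsc{Luo} \cite{DLL} on steady flows in
dimension $n\geq4$. They too estimate the Oseen fundamental solution by integrating
\eqref{boundE} in time, and they iterate a dyadic inequality for
$\sup_{\abs{x}\geq R}\abs{u}$. Their argument needs $u\in L^2$, and they point out
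that it does not carry over directly to $n=3$. The estimates \eqref{I1} and
\eqref{I2} below need only $u\in L^q$ for $q>2$.

\section{Statement of the main result}

Let $D^{1,2}_{0,\sigma}(\R^3)\subset L^6(\R^3)^3$ be the completion, in the norm
$\norm{\nabla\cdot}_2$, of the space $C^\infty_{0,\sigma}(\R^3)$ of solenoidal test
fields. Let $C^\infty_{0,\mathrm{per}}(\R\times\R^3)$ consist of the smooth functions
that are $\per$-periodic in $t$ and vanish for large $\abs{x}$. The steady part and
the oscillatory part of a $\per$-periodic function are
\begin{align*}
\proj u(x):=\frac1\per\int_0^\per u(t,x)\dd t,\qquad \projc u:=u-\proj u.
\end{align*}
The class of solutions is that of \cite[Definition 2.1]{GK}.

\begin{defn}\label{WeakDef}
A $\per$-time-periodic field $u\in L^1_{loc}(\R\times\R^3)^3$ is called a
\emph{physically reasonable weak time-periodic solution} to \eqref{NS} if
\begin{enumerate}[1)]
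\item $u\in L^2\big((0,\per);D^{1,2}_{0,\sigma}(\R^3)\big)$,
\item $\projc u\in L^\infty\big((0,\per);L^2(\R^3)^3\big)$,
\item every $\varphi\in C^\infty_{0,\mathrm{per}}(\R\times\R^3)^3$ with
$\Div\varphi=0$ satisfies
\begin{align}\label{weakform}
\int_0^\per\!\!\int_{\R^3}\big[-u\cdot\partial_t\varphi+\nabla u:\nabla\varphi
+(u\cdot\nabla u-\lambda\partial_1u-f)\cdot\varphi\big]\dd x\dd t=0.
\end{align}
\end{enumerate}
\end{defn}

For either sign of $\lambda$, the steady-state Oseen fundamental solution is
\begin{align*}
\big[\oseen\big]_{ij}:=(\delta_{ij}\Delta-\partial_i\partial_j)\Phi^\lambda,\qquad
\Phi^\lambda(x):=\frac1{4\pi\abs{\lambda}}
\int_0^{(\abs{\lambda}\abs{x}+\lambda x_1)/2}\frac{1-\e^{-\tau}}{\tau}\dd\tau.
\end{align*}
We only use that it is continuous for $x\neq0$ and has the classical Fourier
transform (see \cite[Sections VII.3--VII.4]{GaldiBook})
\begin{align}\label{symbol}
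\widehat{\oseen}(\xi)=\frac1{\abs{\xi}^2-i\lambda\xi_1}
\bigg(I-\frac{\xi\otimes\xi}{\abs{\xi}^2}\bigg).
\end{align}

\begin{thm}\label{MainThm}
Suppose that $\lambda\neq0$, that $f\in C^\infty_{0,\mathrm{per}}(\R\times\R^3)^3$,
and that $u$ is a solution as in Definition \ref{WeakDef} with
\begin{align}\label{cond}
\exists r\in[5,\infty):\quad\projc u\in L^r\big((0,\per)\times\R^3\big)^3.
\end{align}
Then $u$ has a continuous representative, and the remainder
\begin{align*}
\rest(t,x):=u(t,x)-\oseen(x)\cdot\overline F,\qquad
\overline F:=\frac1\per\int_0^\per\!\!\int_{\R^3}f\dd x\dd t,
\end{align*}
obeys
\begin{align}\label{mainest}
\forall\eps>0\ \ \exists C>0\ \ \forall\abs{x}\geq1,\ t\in\R:\quad
\abs{\rest(t,x)}\leq C\abs{x}^{-\frac32+\eps}.
\end{align}
\end{thm}

For $r>5$ this is \cite[Theorem 2.2]{GK}. From now on, $\lambda$ and $f$ are as in
the theorem.

\section{Notation}\label{NotationSec}

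We put $B_R:=\{x\in\R^3:\abs{x}<R\}$ and $B^R:=\R^3\setminus B_R$. The indicator
function of a set $A$ is $\one_A$, the H\"older conjugate of $q$ is $q'$, and
$\langle a,b\rangle:=\int_{\R^3}a\cdot b\dd x$. Vectors and tensors carry the
Euclidean norm. The operators $\nabla$, $\Delta$, $\curl$ and the Fourier transform
$\widehat g(\xi)=\int g(x)\e^{-ix\cdot\xi}\dd x$ act in the spatial variable. The
positive constants $C$ and $c$ may change from line to line. They may depend on
$\lambda$, $\per$, $f$, $u$ and the exponents involved.

Functions of period $\per$ in time are identified with functions on the group
$G:=\R/\per\Z\times\R^3$, which we realize as $(0,\per]\times\R^3$ with Lebesgue
measure. We write $*$ for convolution on $\R^3$ and $*_G$ for convolution on $G$.

Let $X$ be $\R^3$ or $G$. The space $L^{q,\infty}(X)$ consists of all $\kappa$ with
$\norm{\kappa}_{q,\infty}:=\sup_{\tau>0}\tau\,\abs{\{\abs{\kappa}>\tau\}}^{1/q}<\infty$.
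For $1+\frac1p=\frac1{q_1}+\frac1{q_2}$, Young's inequality and its weak form
\cite[Theorems 1.2.12 and 1.4.25]{Grafakos} read
\begin{align}
\norm{\kappa*_Xg}_p&\leq\norm{\kappa}_{q_1}\norm{g}_{q_2}
&&\text{if }p,q_1,q_2\in[1,\infty],\label{young}\\
\norm{\kappa*_Xg}_p&\leq C\norm{\kappa}_{q_1,\infty}\norm{g}_{q_2}
&&\text{if }p,q_1,q_2\in(1,\infty).\label{weakyoung}
\end{align}
If $\kappa\in L^q(X)$ and $g\in L^{q'}(X)$ with $1<q<\infty$, then $\kappa*_Xg$ is
continuous and vanishes at infinity. This follows from \eqref{young} on approximating
both factors by continuous functions of compact support.

\section{Reformulation as an integral equation}

Let $H(s,x):=(4\pi s)^{-3/2}\e^{-\abs{x}^2/(4s)}$ be the heat kernel. For $s>0$ put
\begin{align}\label{defE}
S(s,x):=H(s,x+\lambda s\e_1),\qquad
E(s,x):=S(s,x)I+\int_s^\infty\nabla^2H(\tau,x+\lambda s\e_1)\dd\tau.
\end{align}
Then
\begin{align}\label{symbolE}
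\widehat E(s,\xi)=\e^{-s(\abs{\xi}^2-i\lambda\xi_1)}
\bigg(I-\frac{\xi\otimes\xi}{\abs{\xi}^2}\bigg).
\end{align}
In particular $\partial_sE=\Delta E+\lambda\partial_1E$, and the columns of $E$ are
solenoidal. The columns of $E-SI$ are gradients. The kernel of the integral equation
will be the periodization $K$ of $\nabla E$. For $(s,x)\in(0,\per]\times\R^3$ we set
\begin{align*}
K(s,x):=\sum_{n=0}^\infty\nabla E(s+n\per,x),\qquad
k(s,x):=\sum_{n=0}^\infty\abs{\nabla E(s+n\per,x)},
\end{align*}
and we split $k$ into $k_0:=\one_{B_1}k$ and $k_1:=\one_{B^1}k$. The anisotropy
caused by the drift is recorded by the weight
\begin{align*}
\gamma(x):=\frac1{\abs{x}+x_2^2+x_3^2}\leq\frac1{\abs{x}}.
\end{align*}

\begin{lem}\label{KernelLem}
The kernels satisfy
\begin{align}
&\forall x\neq0:&&\int_0^\infty\abs{E(s,x)}\dd s\leq C\gamma(x),\qquad
\int_0^\infty E(s,x)\dd s=\oseen(x),\label{intE}\\
&\forall\abs{x}\geq1:&&\sup_sk(s,x)
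+\int_0^\infty\big(\abs{\nabla E}+\abs{\partial_sE}\big)(s,x)\dd s
\leq C\gamma(x)^{\frac32}.\label{intgradE}
\end{align}
Moreover,
\begin{align}
&\forall q\in(2,3):&&\gamma\in L^{2,\infty}(\R^3)\cap L^q(\R^3),\label{sumgamma}\\
&\forall q\in[1,5/4):&&k_0\in L^{5/4,\infty}(G)\cap L^q(G),\label{sumk0}\\
&\forall q\in(4/3,\infty):&&k_1\in L^\infty\big((0,\per);L^q(\R^3)\big)\subset L^q(G).
\label{sumk1}
\end{align}
\end{lem}

\begin{proof}
By scaling, $\abs{\nabla^jH(\tau,x)}\leq C(\tau+\abs{x}^2)^{-(3+j)/2}$. Inserting
this into \eqref{defE} gives
\begin{align}\label{boundE}
\abs{\nabla^jE(s,x)}\leq C\rho^{-3-j}\quad(j=0,1,2),\qquad
\rho(s,x)^2:=s+\abs{x+\lambda s\e_1}^2.
\end{align}
We have $\abs{x}\leq\rho+\abs{\lambda}\rho^2$. Distinguishing $\rho\leq1$ from
$\rho\geq1$, we get $\rho^2\geq c\min\{\abs{x}^2,\abs{x}\}$. Together with the
definition of $\rho$, this yields
\begin{align}\label{boundrho}
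\rho^2\geq c\,\big(s+\abs{x}^2\big)\ \text{ if }\abs{x}<1,\qquad
\rho^2\geq c\,\big((x_1+\lambda s)^2+\gamma(x)^{-1}\big)\ \text{ if }\abs{x}\geq1.
\end{align}

Let $\abs{x}\geq1$, so that $\gamma=\gamma(x)\leq1$, and let $m\in\{3,4,5\}$. The
points $x_1+\lambda(s+n\per)$ have spacing $\abs{\lambda}\per>0$. Comparison of the
sum with an integral therefore shows that
\begin{align*}
\sum_{n=0}^\infty\rho(s+n\per,x)^{-m}
\leq C\gamma^{\frac m2}+C\int_\R\big(\sigma^2+\gamma^{-1}\big)^{-\frac m2}\dd\sigma
\leq C\gamma^{\frac{m-1}2}.
\end{align*}
Integration over $s\in(0,\per]$ gives the same bound for
$\int_0^\infty\rho^{-m}\dd s$. Since $\abs{\partial_sE}\leq C(\rho^{-4}+\rho^{-5})$,
we obtain \eqref{intgradE}, and also the inequality in \eqref{intE} for
$\abs{x}\geq1$. For $0<\abs{x}<1$, the first bound in \eqref{boundrho} gives
\begin{align*}
\int_0^\infty\abs{E(s,x)}\dd s\leq\frac C{\abs{x}}\leq C\gamma(x),\qquad
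k(s,x)\leq\frac C{(s+\abs{x}^2)^2}+\sum_{n=1}^\infty\frac C{n^2}
\leq\frac C{(s+\abs{x}^2)^2}.
\end{align*}

The integral of \eqref{symbolE} over $s\in(0,\infty)$ is \eqref{symbol}. This
integration commutes with the Fourier transform by Fubini's theorem, because
$\int_0^\infty\abs{E}\dd s\leq C\abs{x}^{-1}$ and
$\int_0^\infty\abs{\widehat E}\dd s\leq C\abs{\xi}^{-2}$. The identity in
\eqref{intE} follows, both sides being continuous for $x\neq0$.

The set $\{\gamma>\tau\}$ lies in the cylinder
$\{\abs{x_1}<1/\tau,\ x_2^2+x_3^2<1/\tau\}$ and in the ball $B_{1/\tau}$. The set
$\{k_0>\tau\}$ lies in $(0,\per]\times B_1$ and in $\{s+\abs{x}^2<C\tau^{-1/2}\}$.
Hence
\begin{align*}
\abs{\{\gamma>\tau\}}\leq C\min\{\tau^{-2},\tau^{-3}\},\qquad
\abs{\{k_0>\tau\}}\leq C\min\{1,\tau^{-5/4}\},
\end{align*}
which proves \eqref{sumgamma} and \eqref{sumk0}. As $\gamma\leq1$ on $B^1$, we also
have $\gamma\in L^q(B^1)$ for all $q>2$. Thus \eqref{intgradE} implies \eqref{sumk1}.
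\end{proof}

The asymptotic profile comes from the linear response to the force,
\begin{align*}
U(t,x):=\int_0^\infty\!\!\int_{\R^3}E(s,y)f(t-s,x-y)\dd y\dd s.
\end{align*}

\begin{lem}\label{LinLem}
The field $U$ is continuous and $\per$-time-periodic, and
$\abs{U(t,x)}\leq C(1+\abs{x})^{-1}$. Furthermore,
\begin{align}\label{linexp}
\forall\abs{x}\geq1,\ t\in\R:\quad
\abs{U(t,x)-\oseen(x)\cdot\overline F}\leq C\abs{x}^{-\frac32}.
\end{align}
\end{lem}

\begin{proof}
Choose $R_0\geq1$ such that $f$ vanishes outside $\R\times B_{R_0}$. By \eqref{intE},
\begin{align*}
\abs{U(t,x)}\leq C\int_{B_{R_0}}\abs{x-y}^{-1}\dd y\leq C(1+\abs{x})^{-1}.
\end{align*}
Continuity follows by dominated convergence, and periodicity is clear. Since $U$ and
$\oseen$ are bounded for $\abs{x}\geq1$, it suffices to prove \eqref{linexp} for
$\abs{x}\geq2R_0$. For such $x$ and for $y\in B_{R_0}$, integration of
\eqref{intgradE} along the segment from $x$ to $x-y$ gives
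$\int_0^\infty\abs{E(s,x-y)-E(s,x)}\dd s\leq C\abs{x}^{-3/2}$. With
$F(t):=\int_{\R^3}f(t,y)\dd y$, it follows that
\begin{align*}
\Big\lvert U(t,x)-\int_0^\infty E(s,x)F(t-s)\dd s\Big\rvert\leq C\abs{x}^{-\frac32}.
\end{align*}
As $\overline F$ is the mean of the periodic function $F$, the primitive
$\beta(s):=\int_0^s\big(F(t-\sigma)-\overline F\big)\dd\sigma$ is bounded uniformly
in $s$ and $t$. Moreover $\beta(0)=0$, while $E(s,x)$ is bounded in $s$ and tends to
$0$ as $s\to\infty$. By \eqref{intE} and an integration by parts,
\begin{align*}
\int_0^\infty E(s,x)F(t-s)\dd s-\oseen(x)\cdot\overline F
=\int_0^\infty E(s,x)\beta'(s)\dd s=-\int_0^\infty\partial_sE(s,x)\beta(s)\dd s.
\end{align*}
By \eqref{intgradE}, the last integral is bounded by $C\abs{x}^{-3/2}$.
\end{proof}

We now derive the integral equation. Convolutions of $\nabla E$ or $K$ with
$u\otimes u$ are contracted according to
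$[\nabla E*(u\otimes u)]_i=\sum_{j,l}\partial_lE_{ij}*(u_ju_l)$.

\begin{lem}\label{RepLem}
Let $u$ be a solution as in Definition \ref{WeakDef}, and put
$h:=f-u\cdot\nabla u$. Then
\begin{align}
&\abs{\proj u}\leq C\,\gamma*\abs{\proj h}&&\text{a.e.\ in }\R^3,\label{repv}\\
&u=U-K*_G(u\otimes u)&&\text{a.e.\ in }G.\label{repu}
\end{align}
\end{lem}

\begin{proof}
We have $u\in L^2((0,\per);L^6)$ and, by H\"older's inequality,
$h\in L^1((0,\per);L^{3/2})$. We first prove Duhamel's formula over $n\in\N$ periods:
for almost every $t$,
\begin{align}\label{duhamel}
u(t)=S(n\per)*u(t)+\int_0^{n\per}E(s)*h(t-s)\dd s.
\end{align}
By \eqref{boundE}, $\norm{E(s)}_2\leq Cs^{-3/4}$, so that
$\norm{E(s)*h(t-s)}_6\leq Cs^{-3/4}\norm{h(t-s)}_{3/2}$. This bound is integrable
over $(t,s)\in(0,\per)\times(0,n\per)$. Hence, for almost every $t$, all terms in
\eqref{duhamel} are solenoidal fields in $L^6(\R^3)^3$. Fix such a $t$ that is also a
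Lebesgue point of $u:\R\to L^6(\R^3)^3$.

For $\Psi\in C_0^\infty(\R\times\R^3)^3$, the choice
$\varphi=\sum_{j\in\Z}\curl\Psi(\cdot+j\per,\cdot)$ in \eqref{weakform} gives
\begin{align*}
\int_\R\big\langle u,(-\partial_\tau-\Delta+\lambda\partial_1)\curl\Psi\big\rangle\dd\tau
=\int_\R\langle h,\curl\Psi\rangle\dd\tau.
\end{align*}
By density, this holds for all Schwartz fields $\Psi$. We take
\begin{align*}
\Psi(\tau,y):=\eta(\tau)\int_{\R^3}S(t-\tau,x-y)\psi(x)\dd x,\qquad
\eta\in C_0^\infty\big((-\infty,t)\big),\quad\psi\in C_0^\infty(\R^3)^3.
\end{align*}
Since $\partial_sS=\Delta S+\lambda\partial_1S$, only the term containing $\eta'$
remains on the left. Thus, in the sense of distributions on $(-\infty,t)$,
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\big\langle S(t-\tau)*u(\tau),\curl\psi\big\rangle
=\big\langle S(t-\tau)*h(\tau),\curl\psi\big\rangle
=\big\langle E(t-\tau)*h(\tau),\curl\psi\big\rangle,
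\end{align*}
where the second equality holds because the columns of $E-SI$ are gradients. We may
integrate from $t-n\per$ to $t$, since both are Lebesgue points of $u$ and $S(s)$ is
an approximate identity as $s\to0$. As $u(t-n\per)=u(t)$, we find that the difference
of the two sides of \eqref{duhamel} is curl-free. It is also solenoidal, hence
harmonic, and it lies in $L^6$. So it vanishes, and \eqref{duhamel} is proved.

The first term on the right of \eqref{duhamel} disappears as $n\to\infty$, because
\begin{align*}
\norm{S(n\per)*z}_\infty\leq\norm{S(n\per)}_{6/5}\norm{z}_6\leq Cn^{-1/4}\norm{z}_6.
\end{align*}
Averaging \eqref{duhamel} over $t$ gives
$\proj u=S(n\per)*\proj u+\int_0^{n\per}E(s)*\proj h\dd s$, and \eqref{repv} follows
from \eqref{intE}.

Finally, $E(s)*(z\cdot\nabla z)=\nabla E(s)*(z\otimes z)$ for
$z\in C^\infty_{0,\sigma}(\R^3)$. This extends by density to
$z\in D^{1,2}_{0,\sigma}(\R^3)$, as $E(s)\in L^3$ and $\nabla E(s)\in L^{3/2}$. We use
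it in \eqref{duhamel} with $z=u(t-s)$, cut $(0,n\per)$ into periods, and let
$n\to\infty$. This gives \eqref{repu} by dominated convergence. Indeed,
$k*_G\abs{u}^2$ is finite almost everywhere, since
$\abs{u}^2\in L^1((0,\per);L^3)$, $k_0\in L^1(G)$ and
$k_1\in L^\infty((0,\per);L^{3/2})$.
\end{proof}

\section{Proof of the main theorem}

The following lemma serves both to lower and to raise the integrability exponent of
the solution.

\begin{lem}\label{AbsLem}
Let $X$ be $\R^3$ or $G$. Let $m\in(1,\infty)$, $p,q\in(m',\infty)$ and
$0\leq\kappa\in L^{m',\infty}(X)$. There is a $\delta=\delta(\kappa,m,p,q)>0$ with the
following property. If non-negative functions $a\in L^m(X)$, $z\in L^p(X)$ and
$g\in L^q(X)$ satisfy
\begin{align*}
\norm{a}_m\leq\delta\qquad\text{and}\qquad z\leq g+\kappa*_X(az)\quad\text{a.e.},
\end{align*}
then $z\in L^q(X)$.
\end{lem}

\begin{proof}
Put $A\phi:=\kappa*_X(a\phi)$. By H\"older's inequality and \eqref{weakyoung}, the
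norm of $A$ on $L^p(X)$ and on $L^q(X)$ is at most
$C\norm{\kappa}_{m',\infty}\norm{a}_m$. We choose $\delta$ so that this is at most
$\frac12$. Since $A$ preserves order, $z\leq\sum_{j=0}^{n-1}A^jg+A^nz$ for all
$n\in\N$. Now $A^nz\to0$ in $L^p(X)$, whence
$z\leq\sum_{j=0}^\infty A^jg\in L^q(X)$.
\end{proof}

\begin{lem}\label{RegLem}
Under the hypotheses of Theorem \ref{MainThm},
\begin{align}\label{sumu}
\forall q\in(2,\infty]:\quad u\in L^q(G)^3.
\end{align}
Moreover, $u$ has a continuous representative, and $u(t,x)\to0$ as
$\abs{x}\to\infty$, uniformly in $t$.
\end{lem}

\begin{proof}
Write $v:=\proj u$ and $w:=\projc u$. By Definition \ref{WeakDef} and \eqref{cond},
\begin{align*}
v\in L^6(\R^3),\qquad\nabla v\in L^2(\R^3),\qquad
w\in L^2(G)\cap L^5(G),\qquad\nabla w\in L^2(G).
\end{align*}

We first lower the exponent of $v$. Let $q\in(2,3)$ and $N>0$. Since $\proj w=0$, we
have $\proj h=\proj f-\proj(w\cdot\nabla w)-v\cdot\nabla v$. So \eqref{repv} gives,
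with $C$ independent of $N$,
\begin{align*}
\abs{v}\leq C\gamma*b+C\gamma*(a\abs{v}),
\end{align*}
where
\begin{align*}
a:=\one_{B^N}\abs{\nabla v},\qquad
b:=\abs{\proj f}+\proj\big(\abs{w}\abs{\nabla w}\big)+\one_{B_N}\abs{v}\abs{\nabla v}.
\end{align*}
By the Cauchy-Schwarz inequality $b\in L^1(\R^3)$, so $\gamma*b\in L^q(\R^3)$ by
\eqref{sumgamma}. Also $\gamma\in L^{2,\infty}(\R^3)$, and $\norm{a}_2\to0$ as
$N\to\infty$. Lemma \ref{AbsLem} with $m=2$ and $p=6$ yields $v\in L^q(\R^3)$. By
interpolation,
\begin{align}\label{sumu5}
\forall q\in(2,5]:\quad u=v+w\in L^q(G).
\end{align}

Next we raise the exponent of $u$. This time let
$a:=\one_{\{\abs{u}>N\}}\abs{u}$. By \eqref{repu},
\begin{align*}
\abs{u}\leq g+k_0*_G(a\abs{u}),\qquad
g:=\abs{U}+k_1*_G\abs{u}^2+k_0*_G\big(\one_{\{\abs{u}\leq N\}}\abs{u}^2\big).
\end{align*}
Each term of $g$ lies in $L^{12}(G)$. For the first, this follows from Lemma
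\ref{LinLem}. For the second, use \eqref{young} with $k_1\in L^{12/7}(G)$ and
$\abs{u}^2\in L^2(G)$. In the third, $k_0\in L^1(G)$ is convolved with a function in
$L^2(G)\cap L^\infty(G)$. Also $k_0\in L^{5/4,\infty}(G)$, and $\norm{a}_5\to0$ as
$N\to\infty$. Lemma \ref{AbsLem} with $m=p=5$ yields $u\in L^{12}(G)$.

We now know that $u\otimes u\in L^6(G)\cap L^2(G)$, while $k_0\in L^{6/5}(G)$ and
$k_1\in L^2(G)$. By the last observation in Section \ref{NotationSec},
$K*_G(u\otimes u)$ is continuous and vanishes at infinity. The same holds for $U$,
and hence for $u$ by \eqref{repu}. In particular $u$ is bounded, and \eqref{sumu}
follows from \eqref{sumu5}.
\end{proof}

It remains to turn integrability into a rate of decay.

\begin{proof}[Proof of Theorem \ref{MainThm}]
For $R\geq1$ put
\begin{align*}
\mu(R):=\frac1R+\sup\big\{\abs{u(t,x)}:t\in\R,\ \abs{x}\geq R\big\}.
\end{align*}
By Lemma \ref{RegLem}, $\mu$ is finite and decreases to $0$. It is enough to consider
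$\eps\in(0,\frac12)$. Let $\abs{x}\geq2R$. By \eqref{repu}, which now holds
everywhere,
\begin{align*}
\abs{u-U}(t,x)\leq k*_G\big(\one_{B_R}\abs{u}^2\big)(t,x)
+k*_G\big(\one_{B^R}\abs{u}^2\big)(t,x)=:I_1+I_2.
\end{align*}
In $I_1$, the kernel is evaluated at points $x-y$ with $\abs{x-y}\geq R$. Hence
\eqref{intgradE} and H\"older's inequality give
\begin{align}\label{I1}
I_1\leq CR^{-\frac32}\int_0^\per\!\!\int_{B_R}\abs{u}^2\dd y\dd s
\leq CR^{-\frac32+\eps}\,\norm{u}_{\frac6{3-\eps}}^2.
\end{align}
On $B^R$ we have $\abs{u}^2\leq\mu(R)^{\frac32-\eps}\abs{u}^{\frac12+\eps}$, so
H\"older's inequality also gives
\begin{align}\label{I2}
I_2\leq\mu(R)^{\frac32-\eps}\Big(\norm{k_0}_1\,\norm{u}_\infty^{\frac12+\eps}
+\norm{k_1}_{\frac4{3-\eps}}\,\norm{u}_{\frac{2+4\eps}{1+\eps}}^{\frac12+\eps}\Big).
\end{align}
The exponents $\frac6{3-\eps}$ and $\frac{2+4\eps}{1+\eps}$ exceed $2$, and
$\frac4{3-\eps}$ exceeds $\frac43$. All the norms are therefore finite by
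\eqref{sumu}, \eqref{sumk0} and \eqref{sumk1}. Since $R^{-1}\leq\mu(R)$, we arrive at
\begin{align}\label{key}
\forall R\geq1,\ \abs{x}\geq2R,\ t\in\R:\quad
\abs{u(t,x)-U(t,x)}\leq C(\eps)\,\mu(R)^{\frac32-\eps}.
\end{align}

We use \eqref{key} first with $\eps=\frac14$. Together with
$\abs{U(t,x)}\leq C\abs{x}^{-1}$, it provides a constant $c_1$ such that
\begin{align*}
\forall R\geq1:\quad\mu(2R)\leq c_1R^{-1}+c_1\,\mu(R)^{\frac54}.
\end{align*}
Choose $R_1\geq1$ with $c_1\,\mu(R_1)^{1/4}\leq\frac14$. Then
\begin{align*}
\forall R\geq R_1:\quad2R\,\mu(2R)\leq2c_1+\tfrac12R\,\mu(R).
\end{align*}
Hence $R\,\mu(R)$ is bounded along the sequence $R=2^jR_1$, $j\in\N$. As $\mu$ is
decreasing, it follows that $\mu(R)\leq C/R$ for all $R\geq1$.

Now \eqref{key}, with arbitrary $\eps\in(0,\frac12)$ and $R=\abs{x}/2$, becomes
\begin{align*}
\abs{u(t,x)-U(t,x)}\leq C(\eps)\abs{x}^{-\frac32+\eps}
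\end{align*}
for $\abs{x}\geq2$. The same holds for $1\leq\abs{x}\leq2$, because $u$ and $U$ are
bounded. Adding \eqref{linexp}, we obtain \eqref{mainest}.
\end{proof}

\end{document}
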